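\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem{exmp}{Example}
\newtheorem{assumption}{Assumption}
\def\E{\textsf{E}}
\def\P{\textsf{P}}
\def\Var{\textsf{Var}}
\def\x{{\bf x}}

\begin{document}
\title{The Optimal Bernstein Inequality for Nonlinear Time Series\\ with Applications to High-dimensional Linear Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For nonlinear time series with geometrically decaying functional dependence, Bernstein's inequality has been known only with an extra factor $(\log n)^2$. Han and Tsay named its optimal form as the tool missing from the theory of the Lasso for dependent data. We prove that the inequality holds with no logarithmic factor. More strongly, the moment generating function of a partial sum has no zeros in a disc whose radius is independent of $n$, so the cumulants obey the same bounds as for independent variables. The proof uses a lace expansion. We also determine the worst-case tail for all regular decay rates from polynomial to geometric. We then show that a standardized Lasso with the Huber loss attains the rate $\sqrt{s\log p/n}$ as soon as $n\gtrsim s\log p$, with $2+\epsilon$ moments for the covariates and two moments for the errors. Geometric decay is necessary: for every slower rate there are $n$ and $p$ with $\log p=o(n)$ for which no estimator is consistent, even when $s=1$ and the data are subGaussian.

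\medskip
MSC2020 Subject Classification: Primary 60E15, 62J07; Secondary 62M10, 60F10.
\end{abstract}

\section{Introduction}
The theory of high-dimensional regression rests on a few concentration inequalities. Consider the model
\begin{equation}\label{model}
y_i=\x_i^T\beta+e_i,\qquad 1\le i\le n,
\end{equation}
where $\beta\in\mathbb R^p$ has $s$ nonzero entries. For independent subGaussian data, the Lasso has error of order $\sqrt{s\log p/n}$ once $n\gtrsim s\log p$. The proof takes a union bound over about $p^s$ directions, and so it needs deviation probabilities as small as $e^{-cn}$. Bernstein's inequality supplies them.

Much work has gone into extending this theory to time series. Basu and Michailidis (2015) treated Gaussian processes, Wong, Li and Tewari (2020) treated $\beta$-mixing subWeibull processes, and Fan, Guo and Jiang (2022) treated Markov chains with a spectral gap. Wu and Wu (2016) and Han and Tsay (2020) used the functional dependence measure of Wu (2005), which covers most nonlinear models in use. The sample size required by Han and Tsay contains the term $s^2\log p$. Their Remark 2 raises the possibility of $s\log p$, and identifies the obstacle: the optimal Bernstein inequality for nonlinear weakly dependent data is an open problem. Han, Tsay and Wu (2023) later obtained nearly optimal rates with robust estimators.

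The best inequality available for a sum $S_n$ of centered variables bounded by $M$ has the form
\begin{equation}\label{old}
\P(S_n\ge x)\le\exp\Big(-\frac{cx^2}{nv^2+M^2+Mx(\log n)^2}\Big),
\end{equation}
where $v^2$ bounds the long-run variance. Merlev\`ede, Peligrad and Rio (2009) proved it under geometric strong mixing. Zhang (2021) proved it under geometric functional dependence, and Xu, Guerrier, Li and Ke (2026) removed stationarity. The logarithms can be dropped for transforms of linear processes (Liu and Zhang, 2025; Xu et al., 2026), but the latter authors note that the argument relies on linearity and appears hard to extend. Other bounds without logarithms need additional structure, such as uniform mixing (Samson, 2000), a geometrically ergodic Markov chain (Dedecker and Gou\"ezel, 2015), or a finitary coding (Chazottes, Gallo and Takahashi, 2026).

We solve the problem in the framework of Han and Tsay. If the effect of innovations at distance $m$ or more is at most $ve^{-m/\tau}$ in $\mathcal L^2$, then
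\begin{equation}\label{new}
\P(S_n\ge x)\le\exp\Big(-\frac{cx^2}{\tau(nv^2+Mx)}\Big)
\end{equation}
with an absolute constant $c$. This is the classical inequality for $n/\tau$ independent variables, each repeated $\tau$ times. We deduce (\ref{new}) from the absence of zeros of $\E e^{zS_n}$ in the disc $|z|\le c/(\tau M)$. For Model (\ref{model}), under moment and dependence conditions that are uniform over directions, it yields the sample size $\tau s\log p$ and the rate $\sqrt{\tau s\log p/n}$, even with heavy tails. A lower bound for all estimators shows that slow decay of dependence, unlike heavy tails, does restrict the dimension.

Our proof does not use the Cantor-type blocks behind (\ref{old}). We expand each factor $e^{zX_i}$ according to the range of innovations that it uses. From each cluster of overlapping ranges we keep a thin chain, and we sum over all other ranges exactly. This resummation is modeled on the lace expansion of Brydges and Spencer (1985) for self-avoiding walks. The induction on ratios that ends the proof is familiar from cluster expansions and from Heinrich's (1982) work on $m$-dependent sums.

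Section 2 describes the dependence measure. Section 3 states the concentration inequalities, Section 4 applies them to the Lasso, and Section 5 gives the lower bound. All proofs are in the Supplementary Material that follows.

We write $|a|_q$ for the $\ell_q$ norm of a vector, $\rho(A)$ for the spectral norm of a matrix, and ${\bf 1}_j$ for the $j$th coordinate vector. For a random variable $\xi$, let $\|\xi\|_q=(\E|\xi|^q)^{1/q}$, and let $\Gamma_k(\xi)$ be its $k$th cumulant. Intervals of indices are intervals of integers. We put $a\vee b=\max\{a,b\}$ and $a\wedge b=\min\{a,b\}$. The positive constants $c,C$ may change from line to line, and are absolute unless we say otherwise.

\section{High-Dimensional Time Series}
Let $\varepsilon_j$, $j\in\mathbb Z$, be independent random elements. All variables below are measurable functions of these innovations. Let $\mathcal G_{i,m}=\sigma(\varepsilon_j:|j-i|<m)$, which is trivial for $m=0$. For a square integrable variable $X_i$ attached to time $i$, define
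\[
X_i^{(m)}=\E(X_i\mid\mathcal G_{i,m}),\qquad d_m(X_i)=\|X_i-X_i^{(m)}\|_2,\qquad m\ge0.
\]
These are the coefficients of near-epoch dependence, which go back to Ibragimov (1962). Conditional expectation is the best $\mathcal L^2$ approximation. Hence $d_m$ is nonincreasing in $m$, and
\begin{equation}\label{facts}
d_m(f(X_i))\le \mathrm{Lip}(f)\,d_m(X_i),\qquad d_m(X_i^{(k)})\le d_m(X_i)1\{m<k\}.
\end{equation}

Suppose $X_i=g(\ldots,\varepsilon_{i-1},\varepsilon_i)$ with i.i.d.\ innovations. The functional dependence measure $\delta_{l,2}$ is the $\mathcal L^2$ norm of the change in $X_i$ when $\varepsilon_{i-l}$ is resampled. The increment $X_i^{(l+1)}-X_i^{(l)}$ is a conditional expectation of this change, so
\begin{equation}\label{fdm}
d_m(X_i)\le\Delta_{m,2}:=\sum_{l\ge m}\delta_{l,2}.
\end{equation}
Thus all our upper bounds apply under the corresponding conditions on functional dependence. They need neither causality nor stationarity.

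\begin{exmp}
Geometric decay of $d_m$ holds for iterated random functions that contract on average in $\mathcal L^2$ (Wu and Shao, 2004). These include GARCH, threshold autoregressive and bilinear models under the usual parameter conditions. By (\ref{facts}), the decay passes to truncations and other Lipschitz transforms.
\end{exmp}

\begin{exmp}\label{ex2}
Let $\x_i=F(\x_{i-1})+\varepsilon_i$, where $\varepsilon_i\sim N(0,I_p)$ and $F$ has Euclidean Lipschitz constant $r<1$. As a function of $(\varepsilon_{i-l})_{l\ge m}$, the variable $u^T\x_i$ has Lipschitz constant $|u|_2r^m/\sqrt{1-r^2}$. By the Gaussian Poincar\'e inequality, this also bounds $d_m(u^T\x_i)$, whatever the value of $p$.

For heavy tails, let $\x_i=\sum_{l\ge0}A_l\xi_{i-l}$ with $\rho(A_l)\le Cr^l$. Let the coordinates of $\xi_i$ be centered processes driven by independent sequences of innovations, with $\|\xi_{ij}\|_\gamma\le C$ and $d_m(\xi_{ij})\le Cr^m$. Then $\|u^T\x_i\|_\gamma\le C'|u|_2$ and $d_m(u^T\x_i)\le C'|u|_2r^{m/2}$, where $C'$ does not depend on $p$.
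\end{exmp}

\section{Concentration of Partial Sums}
Let $S_n=X_1+\cdots+X_n$. The following theorem is our main result.

\begin{theorem}\label{thm1}
Suppose $\E X_i=0$, $|X_i|\le M$, and, for some $\tau\ge1$,
\begin{equation}\label{geo}
d_m(X_i)\le v_ie^{-m/\tau},\qquad 1\le i\le n,\quad m\ge0.
\end{equation}
Put $V=\tau\sum_{i=1}^nv_i^2$.

(i) For all $x>0$,
\begin{equation}\label{bern}
\P(S_n\ge x)\le\exp\Big(-\frac{cx^2}{V+\tau Mx}\Big).
\end{equation}
For this bound it suffices that $|X_i|\le M\vee v_i$, where $M\ge0$.

(ii) If $\max_iv_i\le M$, then $\E e^{zS_n}\ne0$ for all complex $z$ with $|z|\le c/(\tau M)$, and
\begin{equation}\label{cum}
|\Gamma_k(S_n)|\le k!\,C^k(\tau M)^{k-2}V,\qquad k\ge2.
\end{equation}
Moreover, if $\sigma_n^2=\Var(S_n)>0$, then for all $x>0$,
\[
\P(S_n\ge x)\le\exp\Big(-\frac{x^2}{2\sigma_n^2+C(1+V/\sigma_n^2)\tau Mx}\Big).
\]
\end{theorem}

\begin{rmk}
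By (\ref{fdm}), one can take $v_i=\sup_me^{m/\tau}\Delta_{m,2}$, the dependence-adjusted norm used by Zhang (2021). Thus (\ref{bern}) removes both $(\log n)^2$ and $M^2$ from that inequality, under the same assumptions. The case $M=0$ is Hoeffding's inequality with arbitrary weights.
\end{rmk}

\begin{rmk}
The usual cumulant bounds under geometric weak dependence grow like $(k!)^2$; see Saulis and Statulevi\v{c}ius (1991) and Doukhan and Neumann (2007). The order $k!$ is the one that gives Cram\'er's theorem. By Lemma 2.3 of Saulis and Statulevi\v{c}ius, if $\xi$ is standardized and $|\Gamma_k(\xi)|\le k!\Delta^{2-k}$ for $k\ge3$, with $\Delta\ge C$, then
\[
\Big|\log\frac{\P(\xi\ge x)}{1-\Phi(x)}\Big|\le \frac{C(1+x^3)}{\Delta},\qquad 0\le x\le c\Delta.
\]
For fixed $M,\tau$ and $\sigma_n^2\asymp n$, the bound (\ref{cum}) gives this for $\xi=S_n/\sigma_n$ with $\Delta\asymp\sqrt n$, the full classical range. Jirak (2026) treats unbounded variables on ranges $x\le n^a$ with $a<1/2$.
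\end{rmk}

When the actual variance is much smaller than $V$, a logarithm of the ratio appears. It does not depend on $n$, and it cannot be removed.

\begin{theorem}\label{thm2}
Suppose $\E X_i=0$, $|X_i|\le M$, and (\ref{geo}) holds with $v_i=v\le M$. Let $\sigma>0$ satisfy $\Var(\sum_{i\in I}X_i)\le\sigma^2|I|$ for all intervals $I\subset[1,n]$. Put $L=\log(e+\tau v^2/\sigma^2)$. Then, for all $x>0$,
\begin{equation}\label{truevar}
\P(S_n\ge x)\le\exp\Big(-\frac{x^2}{2n\sigma^2+C\tau LMx}\Big).
\end{equation}
Conversely, for each $A\ge1$ and each integer $\tau\ge1$, there are examples with $L$ arbitrarily large in which the bound $\exp\{-x^2/(An\sigma^2+Bx)\}$ can hold for all $x$ only if $B\ge c_A\tau LM$.
\end{theorem}

Replacing $\sigma^2$ by $\sigma^2+M^2/n$ gives $L\le\log(e+\tau n)$, so (\ref{truevar}) improves (\ref{old}) even in degenerate cases. The converse is in the spirit of an example of Adamczak (2008) for Markov chains.

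We next allow slower decay. A \emph{profile} is a sequence $1=a_0\ge a_1\ge\cdots>0$. It is \emph{regular} if $m^{-1}\log(1/a_m)$ is nonincreasing and, for some $A\ge1$ and $b>1/2$, we have $a_{km}\le Ak^{-b}a_m$ for all $k,m\ge1$. Examples are $(1+m)^{-b}$, and $\exp(-m^\alpha)$ with $0<\alpha\le1$. Let $T(n,x)$ be the supremum of $\P(|S_n|\ge x)$ over all centered processes with $|X_i|\le1$ and $d_m(X_i)\le a_m$.

\begin{theorem}\label{thm3}
For integers $1\le x\le n$, put $\Pi(n,x)=e^{-x^2/n}+\{1\wedge(n/x)a_x^2\}$. For every profile, $T(n,cx)\ge c\,\Pi(n,x)$. For a regular profile, $T(n,Cx)\le C\,\Pi(n,x)$, where $C$ depends only on $A$ and $b$.
\end{theorem}

\begin{rmk}
Taking $x=n$ shows that an inequality of the form (\ref{new}) holds throughout the class of a profile only if the profile decays geometrically. Related upper bounds are known for polynomial decay (Wu and Wu, 2016) and for stretched exponential decay (Merlev\`ede, Peligrad and Rio, 2011).
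\end{rmk}

We give two further consequences of Theorem \ref{thm1}. The first needs only two moments.

\begin{corollary}\label{self}
Let the $X_i$ be centered, possibly unbounded, and satisfy (\ref{geo}) with $v_i=v>0$. For $t>0$, with probability at least $1-3e^{-t}$,
\[
|S_n|\le C\sqrt{\tau t}\,\Big\{v\sqrt n+\Big(\sum_{i=1}^nX_i^2\Big)^{1/2}\Big\}.
\]
\end{corollary}

\begin{corollary}\label{mat}
Let the $X_i$ be centered symmetric $p\times p$ matrices with $\rho(X_i)\le M$ and $\|\rho(X_i-X_i^{(m)})\|_2\le Me^{-m/\tau}$ for $m\ge0$, where $\tau\ge1$. Suppose $\rho\big(\E(\sum_{i\in I}X_i)^2\big)\le\sigma^2|I|$ for all intervals $I$, and put $L=\log(e+\tau M^2/\sigma^2)$. For $t>0$, with probability at least $1-5pe^{-t}$,
\[
\rho(S_n)\le C(\sigma\sqrt{nt}+\tau LMt).
\]
\end{corollary}

By comparison, the matrix inequality of Banna, Merlev\`ede and Youssef (2016) for $\beta$-mixing sequences carries the factor $(\log n)^2$.

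\section{Convergence Rate of the Lasso Estimator}
We return to Model (\ref{model}), with $p\ge2$ and with the law of $(\x_i,e_i)$ not depending on $i$. Put $\Sigma=\E\x_i\x_i^T$, $\hat\Sigma=n^{-1}\sum_i\x_i\x_i^T$ and $|u|_\Sigma=(u^T\Sigma u)^{1/2}$. For weights $w_j$, write $|u|_w=\sum_jw_j|u_j|$. The weights $\hat w_j=1\vee\hat\Sigma_{jj}^{1/2}$ standardize the columns that are large. We study any solution
\begin{equation}\label{est}
\hat\beta\in\arg\min_b\Big\{\frac1n\sum_{i=1}^n\Psi(y_i-\x_i^Tb)+\lambda|b|_w\Big\}.
\end{equation}
Here $\Psi$ is either the squared loss $t^2/2$ or the Huber loss with threshold $H$. Its derivative $\psi$ is $t$ or $(-H)\vee(t\wedge H)$, respectively.

\begin{assumption}\label{a1}
We have $\max_j\Sigma_{jj}\le1$, $\lambda_{\min}(\Sigma)\ge\kappa>0$ and $\|e_i\|_2\le\sigma_e$. For some $\gamma>2$ and $K\ge1$, $\|u^T\x_i\|_\gamma\le K|u|_\Sigma$ for all $u\in\mathbb R^p$.
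\end{assumption}

\begin{assumption}\label{a2}
For all $u$, $i$ and $m$,
\begin{equation}\label{dir}
d_m(u^T\x_i)\le K|u|_\Sigma\,a_m,\qquad d_m(e_i)\le K\sigma_ea_m,
\end{equation}
where $a_m\le e^{-m/\tau}\vee(np^2)^{-1}$ for some $\tau\ge1$.
\end{assumption}

\begin{assumption}\label{a3}
We have $\E\,\x_i\psi(e_i)=0$, and one of the following holds.

(a) $\Psi$ is the Huber loss with $H=C_0\sigma_e$, and $w=\hat w$. The constant $C_0=C_0(K,\gamma)$ is fixed in the proof.

(b) $\Psi$ is the squared loss, $\|e_i\|_q\le K\sigma_e$ with $1/q+1/\gamma<1/2$, and the weights, which may be random, satisfy $w_j^2\ge\hat w_j^2\vee(n\sigma_e^2)^{-1}\sum_ix_{ij}^2e_i^2$.
\end{assumption}

After rescaling, the designs in Example \ref{ex2} satisfy Assumptions \ref{a1} and \ref{a2} with $K$ and $\tau$ free of $p$, provided $\lambda_{\min}(\Sigma)$ is bounded below in the second design. Since $\tau$ may depend on $n$ and $p$, Assumption \ref{a2} also covers slower decay. In case (a), the condition $\E\,\x_i\psi(e_i)=0$ holds if $e_i$ is conditionally symmetric given $\x_i$, or is independent of a centered $\x_i$. Lagged responses and GARCH errors are allowed. In this section, constants depend only on $K$, $\gamma$ and $q$.

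The first result is restricted strong convexity with the tolerance $\log p/n$ of independent data.

\begin{theorem}\label{thm4}
Under Assumptions \ref{a1} and \ref{a2}, with probability at least $1-3/p$,
\[
u^T\hat\Sigma u\ge c\,u^T\Sigma u-C\,\frac{\tau\log p}{n}\,|u|_{\hat w}^2\qquad\text{for all }u\in\mathbb R^p.
\]
\end{theorem}

\begin{theorem}\label{thm5}
Suppose Assumptions \ref{a1}--\ref{a3} hold, $n\ge C\tau\log p$, and $\lambda\ge C\sigma_e\sqrt{\tau\log p/n}$. Put
\[
D_\lambda=\sum_{j=1}^p\min\{\lambda^2w_j^2/\kappa,\ \lambda w_j|\beta_j|\}.
\]
With probability at least $1-9/p$, the condition $D_\lambda\le c\sigma_e^2$ implies that every solution of (\ref{est}) satisfies
\[
|\hat\beta-\beta|_\Sigma^2+\lambda|\hat\beta-\beta|_1\le CD_\lambda.
\]
\end{theorem}

\begin{rmk}\label{rate}
Suppose $\sum_j|\beta_j|^\theta\le K_\theta$ for some $0\le\theta<1$, with $K_0=s$. In case (a), $\E w_j^2\le2$, and so $\E D_\lambda\le2K_\theta\lambda^{2-\theta}\kappa^{\theta-1}$. Fix $\kappa$ and $\sigma_e$, let $p\to\infty$, and take the smallest permitted $\lambda$. If $K_\theta(\tau\log p/n)^{1-\theta/2}\to0$, Markov's inequality gives
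\[
|\hat\beta-\beta|_2=O_\P\big(\sqrt{K_\theta}\,(\lambda/\kappa)^{1-\theta/2}\big),\qquad
|\hat\beta-\beta|_1=O_\P\big(K_\theta(\lambda/\kappa)^{1-\theta}\big).
\]
For bounded $\tau$, these are the condition and the rates of i.i.d.\ subGaussian data, which Han and Tsay (2020) set as the benchmark. At any fixed confidence level, $n\gtrsim\tau s\log p$ suffices for the error $\sqrt{\tau s\log p/n}$. The factor $\tau$ is needed. Repeating each of $n/\tau$ independent Gaussian observations $\tau$ times satisfies our assumptions, and the minimax error is then at least of order $\sqrt{\tau s\log(p/s)/n}$ (Raskutti, Wainwright and Yu, 2011).
\end{rmk}

\begin{rmk}
Case (b) with equal weights is the ordinary Lasso. It has the same rate and sample size on the event that $\max_jn^{-1}\sum_ix_{ij}^2(1+e_i^2/\sigma_e^2)$ is bounded by a constant. This event does not involve $s$, so the term $s^2\log p$ disappears. Note that our moment and dependence conditions concern all directions $u$. They are not implied by the coordinatewise conditions of Han and Tsay.
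\end{rmk}

For independent data, Theorem \ref{thm4} corresponds to a result of Oliveira (2016) on standardized designs. We follow his use of Maurey's sampling argument, together with the small-ball method (Lecu\'e and Mendelson, 2017). Self-normalized penalty weights are due to Belloni, Chen, Chernozhukov and Hansen (2012). The localization for the Huber loss is as in Sun, Zhou and Fan (2020).

\section{Limits on the Dimension}
Theorem \ref{thm5} allows $p$ to grow exponentially under polynomial moments. The next theorem shows that slowly decaying dependence rules this out for every estimator.

\begin{theorem}\label{thm6}
Let $(a_m)$ be any profile, and let $p\ge5a_{3n}^{-2}$. There are stationary causal models $\P_1,\ldots,\P_p$ of the form (\ref{model}) with the following properties. Under $\P_J$, $\beta={\bf 1}_J$, the design is subGaussian, and the errors are i.i.d.\ $N(0,1)$ and independent of the design. Assumption \ref{a1} and (\ref{dir}) hold with $\gamma=4$, $\kappa=1/2$, $\sigma_e=1$ and $K=3$. Every estimator $\tilde\beta$ satisfies
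\[
\max_J\P_J\big(|\tilde\beta-\beta|_2\ge1/\sqrt2\big)\ge1/4.
\]
\end{theorem}

\begin{rmk}
Fix a profile and let $p\to\infty$. Then $s\log p=o(n)$ guarantees consistent estimation, uniformly over the models that satisfy Assumptions \ref{a1} and \ref{a3}(a) and (\ref{dir}), \emph{if and only if} the profile decays geometrically. Sufficiency is Remark \ref{rate}. If the decay is not geometric, then $\log(1/a_{3n})=o(n)$ along a subsequence, and Theorem \ref{thm6} applies with $\log p=o(n)$.

For $a_m=\exp(-m^\alpha)$, Assumption \ref{a2} holds with $\tau=\{\log(np^2)\}^{1/\alpha-1}$. When $p\ge n$, the estimator (\ref{est}) is therefore consistent if $s(\log p)^{1/\alpha}=o(n)$. No estimator is consistent if $(\log p)^{1/\alpha}\ge C_\alpha n$. For $a_m=(1+m)^{-b}$, no estimator is consistent once $p\ge C_bn^{2b}$. We do not determine the best exponent in this last case.
\end{rmk}

\section*{Supplementary Material}
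\subsection*{S1. The lace expansion}

\begin{lemma}\label{lace}
Let $F_1,\ldots,F_n$ be complex random variables with $\E F_i=1$ and $|F_i|\le2$. Suppose $d_m(F_i)\le\eta_i32^{-m-1}$ for all $m\ge0$, where $0\le\eta_i\le1/16$. Then
\[
0<\Big|\E\prod_{i=1}^nF_i\Big|\le\exp\Big(27\sum_{i=1}^n\eta_i^2\Big).
\]
\end{lemma}

\begin{proof}
We may assume $n\ge2$. Merge the innovations with $j\le1$ into $\varepsilon_1$, and those with $j\ge n$ into $\varepsilon_n$. This can only decrease $d_m(F_i)$. Now $F_i^{(m)}$ depends on the innovations in the \emph{window} $I(i,m)=\{j\in[1,n]:|j-i|<m\}$, and $F_i^{(n)}=F_i$. Put $f_{i,0}=1$, and $f_{i,m}=F_i^{(m)}-F_i^{(m-1)}$ for $1\le m\le n$. Then
\begin{equation}\label{f}
\sum_{l=0}^mf_{i,l}=F_i^{(m)},\qquad\text{and for }m\ge1,\qquad \E f_{i,m}=0,\quad\|f_{i,m}\|_2\le\eta_i32^{-m}.
\end{equation}

\emph{Step 1: a renewal equation.} A \emph{configuration} on $[a,b]$ is a vector $(m_a,\ldots,m_b)$ with $0\le m_i\le n$ and $I(i,m_i)\subset[a,b]$ for all $i$. Its weight is $\E\prod_{i=a}^bf_{i,m_i}$. It is \emph{linked} if every pair $\{t,t+1\}\subset[a,b]$ lies in one of its windows. Let $\omega[a,b]$ be the total weight of the linked configurations on $[a,b]$. By (\ref{f}), $\omega[a,a]=1$. Let $Z_a$ be the total weight of all configurations on $[a,n]$, and put $Z_{n+1}=1$. Then $Z_1=\E\prod_iF_i$.

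Given a configuration on $[a,n]$, let $b\ge a$ be the first index such that no window contains $\{b,b+1\}$. This splits it into a linked configuration on $[a,b]$ and an arbitrary configuration on $[b+1,n]$, and the splitting is a bijection. The two parts use disjoint innovations, so the weight factorizes. Hence
\begin{equation}\label{ren}
Z_a=Z_{a+1}+\sum_{b=a+1}^n\omega[a,b]\,Z_{b+1}.
\end{equation}

\emph{Step 2: the lace.} Order the pairs $(i,m)$ with $m\ge1$ lexicographically by $(\max I(i,m),i,m)$, and denote this order by $\prec$. Take a linked configuration on $[a,b]$ with $b>a$, and put $b_0=a$. While $b_{k-1}<b$, call $(i,m_i)$ a candidate at step $k$ if $m_i\ge1$ and $\min I(i,m_i)\le b_{k-1}$. Let $(i_k,l_k)$ be the largest candidate, and put $I_k=I(i_k,l_k)$ and $b_k=\max I_k$.

Some window contains $\{b_{k-1},b_{k-1}+1\}$. Therefore $b_k>b_{k-1}$ and $I_k\supset[b_{k-1},b_k]$. The procedure stops at some step $r$ with $b_r=b$. We call $\Lambda=((i_k,l_k))_{k\le r}$ the \emph{lace} of the configuration. Its indices $i_k$ are distinct, and $\min I_1=a$. Also $\min I_{k+2}>b_k$, since otherwise $(i_{k+2},l_{k+2})$ would have been a candidate at step $k+1$, and a larger one than $(i_{k+1},l_{k+1})$. Thus the windows $I_k$ with odd $k$ are pairwise disjoint, and so are those with even $k$.

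\emph{Step 3: resummation.} Fix a lace $\Lambda$ that arises from some linked configuration on $[a,b]$. For $i\in[a,b]\setminus\{i_1,\ldots,i_r\}$, let $A_i$ consist of $0$ and of all $m\in[1,n]$ such that $I(i,m)\subset[a,b]$ and
\[
\min I(i,m)\le b_{k-1}\ \Longrightarrow\ (i,m)\prec(i_k,l_k),\qquad k=1,\ldots,r.
\]
A configuration on $[a,b]$ is linked and has lace $\Lambda$ if and only if $m_{i_k}=l_k$ for all $k$ and $m_i\in A_i$ for all other $i$. Necessity is clear. For sufficiency, the windows of $\Lambda$ already link $[a,b]$. By induction on $k$, the pair $(i_k,l_k)$ is chosen at step $k$. Indeed, it beats the other candidates from $\Lambda$ because it did so in the original configuration, and it beats the remaining candidates by the definition of $A_i$.

Decreasing $m$ shrinks $I(i,m)$ and lowers $(i,m)$ in the order. So $A_i=\{0,1,\ldots,m_i^*\}$ for some $m_i^*$, and the sum over $A_i$ telescopes by (\ref{f}). We obtain
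\begin{equation}\label{resum}
\omega[a,b]=\sum_\Lambda\E\Big(G_\Lambda\prod_{k=1}^rf_{i_k,l_k}\Big),\qquad
G_\Lambda=\prod_{i\in[a,b]\setminus\{i_1,\ldots,i_r\}}F_i^{(m_i^*)},\qquad|G_\Lambda|\le2^{b-a}.
\end{equation}

\emph{Step 4: the sum over laces.} If $r\ge2$, apply the Cauchy--Schwarz inequality to the products over odd and even $k$. Each has independent factors, so the term of $\Lambda$ in (\ref{resum}) has modulus at most $2^{b-a}\prod_k\eta_{i_k}32^{-l_k}$. If $r=1$, then $I_1=[a,b]$, and we may replace $G_\Lambda$ by $G_\Lambda-1$ because $\E f_{i_1,l_1}=0$. Since $\|F_t^{(m)}-1\|_2\le\eta_t/32$, this term has modulus at most $2^{b-a}\eta_{i_1}32^{-l_1}\sum_{t\in I_1}\eta_t/32$.

Define
\[
W_a=\sum_{b>a}2^{b-a}|\omega[a,b]|,\qquad h_t=\sum_{(i,l):\,t\in I(i,l)}\eta_i2^{-l}.
\]
Then $\eta_t/2\le h_t\le\sum_i\eta_i2^{-|i-t|}\le3/16$, and Young's inequality gives $\sum_th_t^2\le9\sum_i\eta_i^2$.

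The windows of a lace cover $[a,b]$, so $4^{b-a}\le\prod_k16^{l_k}$. Hence a lace with $r\ge2$ contributes at most $\prod_k\eta_{i_k}2^{-l_k}$ to $W_a$. Fix its first pair $(i,l)$. Each later window contains the right endpoint of the preceding one. Summing over the later pairs, starting from the last, shows that all such laces contribute at most
\[
\eta_i2^{-l}\,h_{\max I(i,l)}\sum_{r\ge2}(3/16)^{r-2}\le2\eta_i2^{-l}\,h_{\max I(i,l)}.
\]
The lace consisting of $(i,l)$ alone contributes at most $\eta_i2^{-l}\sum_{t\in I(i,l)}h_t$. Therefore
\[
W_a\le3\sum_{(i,l):\,\min I(i,l)=a}\eta_i2^{-l}\sum_{t\in I(i,l)}h_t.
\]
For given $l$, at most $l$ indices $i$ occur in this sum, and $|I(i,l)|\le2l-1$. Each pair $(i,l)$ occurs for exactly one $a$. It follows that
\[
W_a\le\frac9{256}\sum_{l\ge1}l(2l-1)2^{-l}=\frac{90}{256}<\frac12,\qquad
\sum_aW_a\le3\sum_th_t^2\le27\sum_i\eta_i^2.
\]

\emph{Step 5: induction.} We claim that $Z_a\ne0$ and $|Z_a/Z_{a+1}-1|\le W_a$ for $a=n,n-1,\ldots,1$. If this holds for all larger indices, then $|Z_{b+1}/Z_{a+1}|\le2^{b-a}$ for $b>a$. Dividing (\ref{ren}) by $Z_{a+1}$ proves the claim for $a$. Finally, $|Z_1|\le\prod_a(1+W_a)\le\exp(27\sum_i\eta_i^2)$.
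\end{proof}

\begin{lemma}\label{unit}
Let $Y_1,\ldots,Y_N$ be centered real variables with $|Y_j|\le B$ and $d_m(Y_j)\le s_j32^{2-m}$ for $m\ge0$, where $0\le s_j\le B$. Put $S=\sum_jY_j$ and $U=\sum_js_j^2$. Then $\E e^{zS}\ne0$ for $|z|\le2^{-20}/B$, and $|\Gamma_k(S)|\le k!\,C^kB^{k-2}U$ for $k\ge2$. For every positive $D\ge\Var(S)$ and every $x>0$,
\begin{equation}\label{tail}
\P(S\ge x)\le\exp\Big(-\frac{x^2}{2D+C(1+U/D)Bx}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $|z|\le R=2^{-20}/B$ and $\mu_j=\E e^{zY_j}$. Then $|\mu_j-1|\le R^2\E Y_j^2\le2^{-40}\wedge(2^{20}R^2s_j^2)$. On $[-B,B]$, the function $y\mapsto e^{zy}/\mu_j$ is bounded by $2$ and has Lipschitz constant at most $2R$. By (\ref{facts}), Lemma \ref{lace} applies to $F_j=e^{zY_j}/\mu_j$ with $\eta_j=2^{16}Rs_j\le1/16$. Thus $0<|\E e^{zS}|\le\exp(CR^2U)$.

Consequently $\mathcal K(z)=\log\E e^{zS}$ is analytic on the disc, with $\mathcal K(0)=0$ and $\mathrm{Re}\,\mathcal K\le CR^2U$. Carath\'eodory's inequality states that an analytic function on $|z|<R$, vanishing at $0$ and with real part at most $Q$, has $k$th Taylor coefficient of modulus at most $2QR^{-k}$. This gives the cumulant bound.

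Let $B'=C'(1+U/D)B$ with $C'$ large. Then $|\Gamma_k(S)|/k!\le DB'^{\,k-2}/2$ for all $k\ge2$. Hence $\mathcal K(z)\le Dz^2/\{2(1-B'z)\}$ for $0\le z<1/B'$. Markov's inequality with $z=x/(D+B'x)$ proves (\ref{tail}).
\end{proof}

\subsection*{S2. Proofs of Theorems \ref{thm1}--\ref{thm3}}
For an integer $\ell\ge1$, group the innovations into the blocks $[(j-1)\ell+1,j\ell]$, and regard each block as one innovation. Let $J_j$ be the part of the $j$th block in $[1,n]$. Put $\ell_j=|J_j|$ and $Y_j=\sum_{i\in J_j}X_i$. For $m\ge1$, the blocks at distance less than $m$ from block $j$ contain all times within $(m-1)\ell$ of $J_j$. So, with respect to the grouped innovations,
\begin{equation}\label{block}
d_m(Y_j)\le\|Y_j\|_2\wedge\sum_{i\in J_j}d_{(m-1)_+\ell}(X_i),\qquad m\ge0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
For (ii), take $\ell=\lceil4\tau\rceil\le5\tau$. Since $e^4>32$, (\ref{block}) shows that Lemma \ref{unit} applies with $s_j=\sum_{i\in J_j}v_i$ and $B=\ell M$. By the Cauchy--Schwarz inequality, $U\le5V$. This proves (ii).

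By (ii), there is $c_0>0$ with the following property: if $|X_i|\vee v_i\le M'$ for all $i$, then $\log\E e^{zS_n}\le Cz^2V$ at $z=c_0/(\tau M')$. Now assume only $|X_i|\le M\vee v_i$. Let $z>0$ satisfy $z\tau M\le c_0$, and put $M'=c_0/(\tau z)\ge M$. The property applies to the variables with $v_i\le M'$, the others being replaced by zero. Each of the others satisfies $z|X_i|\le zv_i^2/M'=z^2\tau v_i^2/c_0$. Thus $\log\E e^{zS_n}\le Cz^2V$ for all such $z$. Markov's inequality, optimized over $z$, gives (\ref{bern}).
\end{proof}

For the lower bounds we use the \emph{$(\ell,\pi)$ process}. It is constant on each block of length $\ell$. Its value there is the innovation at the first time of the block, which is $\pm1$ with probability $\pi/2$ each and $0$ otherwise. It satisfies $d_m(X_i)\le\sqrt\pi\,1\{m<\ell\}$ and $\Var(\sum_{i\in I}X_i)\le\ell\pi|I|$.

\begin{proof}[Proof of Theorem \ref{thm2}]
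Take $\ell=\lceil4\tau L\rceil\le5\tau L$. As before, $d_m(Y_j)\le\ell_jv32^{2-m}$. We also have $d_m(Y_j)\le\sigma\sqrt{\ell_j}\,32^{2-m}$. For $m\le2$, this follows from $\|Y_j\|_2\le\sigma\sqrt{\ell_j}$. For $m>2$, use (\ref{block}) and $\sqrt\tau v\le\sigma e^{L/2}$:
\[
d_m(Y_j)\le\ell_jve^{-4L(m-1)}\le\sigma\sqrt{\ell_j}\cdot\sqrt{5L}\,e^{-7L/2}\cdot e^{-4(m-2)}\le\sigma\sqrt{\ell_j}\,32^{2-m}.
\]
Lemma \ref{unit}, with $s_j=(\ell_jv)\wedge(\sigma\sqrt{\ell_j})$, $B=\ell M$ and $D=n\sigma^2\ge U$, gives (\ref{truevar}).

For the converse, fix an integer $r$ with $r^2\ge4A\{r\log(2r)+4\}$. Let $k\ge1$ be any integer with $e^{2k}\ge r$. Take the $(\ell,\pi)$ process with $\ell=k\tau$ and $\pi=e^{-2k}$, and let $N=\lceil1/\pi\rceil$ and $n=N\ell$. The hypotheses hold with $M=v=1$ and $\sigma^2=\ell\pi$. Here $L=\log(e+e^{2k}/k)$ is at most $3k$ and tends to infinity with $k$. Since $1\le N\pi\le2$,
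\[
\P(S_n\ge r\ell)\ge\binom Nr(\pi/2)^r(1-\pi)^N\ge(2r)^{-r}e^{-4}\ge e^{-r^2/(4A)}.
\]
The proposed bound at $x=r\ell$ is at most $\exp\{-r^2/(2A+Br/\ell)\}$. It therefore requires $B\ge2A\ell/r\ge c_A\tau L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Independent signs belong to the class, and the standard binomial estimate gives $\P(S_n\ge cx)\ge ce^{-x^2/n}$ for them. The $(x,a_x^2)$ process, set to zero after the last complete block, also belongs to the class. Given that some block is nonzero, $|S_n|\ge x$ with probability at least $1/2$. So $T(n,x)\ge\{1-(1-a_x^2)^{\lfloor n/x\rfloor}\}/2$. These two examples prove the lower bound.

For the upper bound, constants may depend on $A$ and $b$. We may assume $g:=\log(1/a_x)>0$. The variables $X_i^{(2r)}-X_i^{(r)}$ are centered, have $\mathcal L^2$ norm at most $a_r$, and are independent at distance $4r$ or more. Their sum over an interval $I$ thus has norm at most $\sqrt{8r|I|}\,a_r$. Sum this over $r=2^kx$, $k\ge0$. Since $b>1/2$, we get
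\begin{equation}\label{rem}
\Big\|\sum_{i\in I}(X_i-X_i^{(x)})\Big\|_2\le C\sqrt{x|I|}\,a_x\le C\sqrt{|I|}.
\end{equation}
By Chebyshev's inequality, $\P(|\sum_{i\le n}(X_i-X_i^{(x)})|\ge x)\le C(n/x)a_x^2$. The $X_i^{(1)}$ are independent, so (\ref{rem}), used at $1$ and at $x$, also gives $\|\sum_{i\in I}X_i^{(x)}\|_2\le C\sqrt{|I|}$.

Put $\epsilon=1-1/(2b)$ and $\ell=\lceil4x/(\epsilon g)\rceil$. Let $Y_j$ be the block sums of the $X_i^{(x)}$. If $m\ge2$ and $r=(m-1)\ell<x$, regularity gives
\[
a_r=a_r^{1-\epsilon}a_r^\epsilon\le A\ell^{-1/2}e^{-\epsilon rg/x}\le A\ell^{-1/2}e^{-4(m-1)}.
\]
If $r\ge x$, then $d_r(X_i^{(x)})=0$. By (\ref{block}), Lemma \ref{unit} applies with $s_j=C\sqrt{\ell_j}$, $B=C\ell$ and $D=C^2n$. Note that $x/\ell\ge\{x\wedge(\epsilon g/4)\}/2$ and $x\ge x^2/n$. For $C_1$ large enough, (\ref{tail}) therefore yields
\[
\P\Big(\Big|\sum_{i\le n}X_i^{(x)}\Big|\ge C_1x\Big)\le2\exp\Big\{-cC_1\Big(\frac{x^2}n\wedge\frac x\ell\Big)\Big\}\le2e^{-x^2/n}+2a_x^2.
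\]
Adding the two estimates, and using $T\le1$, completes the proof.
\end{proof}

\subsection*{S3. Proofs of Corollaries \ref{self} and \ref{mat}}
We use (\ref{bern}) in the form $\P\{S_n>C(\sqrt{Vt}+\tau Mt)\}\le e^{-t}$.

\begin{proof}[Proof of Corollary \ref{self}]
Let $M=v\sqrt{n/(\tau t)}$ and $\bar X_i=(-M)\vee(X_i\wedge M)$. Then $|\E\bar X_i|\le v^2/M$. By (\ref{facts}) and Theorem \ref{thm1}, $|\sum_i\bar X_i|\le Cv\sqrt{n\tau t}$ with probability at least $1-2e^{-t}$.

The variables $\chi_i=\bar X_i^2/M^2$ lie in $[0,1]$. They satisfy (\ref{geo}) with $v_i=2v/M$, and $\sum_i\E\chi_i\le\tau t$. Hence, with probability at least $1-e^{-t}$, we have $\#\{i:|X_i|>M\}\le\sum_i\chi_i\le C\tau t$. On this event, the Cauchy--Schwarz inequality gives $\sum_i|X_i-\bar X_i|\le(C\tau t\sum_iX_i^2)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mat}]
We may assume $\tau t\le n$, since $\rho(S_n)\le nM$. Let $m=\lceil\tau\log\{en/(\tau t)\}\rceil$, so that $ne^{-m/\tau}\le\tau t$. Put $R_i=\rho(X_i-X_i^{(m)})\le2M$. Approximate $R_i$ by $0$ if $k<m$, and by $\rho(X_i^{(k)}-X_i^{(m)})$ if $k\ge m$. This gives
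\[
d_k(R_i)\le Me^{-(k\vee m)/\tau}\le Me^{-m/(2\tau)}e^{-k/(2\tau)}.
\]
Also $\sum_i\E R_i\le\tau Mt$. By Theorem \ref{thm1}, $\sum_iR_i\le C\tau Mt$ with probability at least $1-e^{-t}$.

Let $Y_j$ be the sums of the $X_i^{(m)}$ over blocks of length $2m$. Those with odd $j$ are independent, and so are those with even $j$. We have $\rho(Y_j)\le B:=2mM$. Since $(P+Q)^2\preceq2P^2+2Q^2$ for symmetric matrices,
\[
\sum_j\rho(\E Y_j^2)\le2n\sigma^2+4nmM^2e^{-2m/\tau}\le D:=2n\sigma^2+4\tau^2M^2t.
\]
By Tropp (2012, Theorem 1.4), a sum of independent centered symmetric matrices with these bounds has norm at most $\sqrt{2Dt}+Bt$, with probability at least $1-2pe^{-t}$. Apply this to both parities. Finally, put $y=n\sigma^2/(\tau^2M^2t)$. Then $\log\{en/(\tau t)\}\le1+\sqrt y+L$, and so $mMt\le2\sigma\sqrt{nt}+4\tau LMt$.
\end{proof}

\subsection*{S4. Proofs of Theorems \ref{thm4} and \ref{thm5}}
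Constants now depend on $K$, $\gamma$ and $q$. Put $\zeta=(np^2)^{-1}$, $m_0=\lceil\tau\log(1/\zeta)\rceil$, $\tilde\x_i=\x_i^{(m_0)}$ and $\tilde e_i=e_i^{(m_0)}$. By Assumption \ref{a2} and (\ref{facts}), $u^T\tilde\x_i$ and $\tilde e_i$ satisfy (\ref{geo}) with $v_i=K|u|_\Sigma$ and $v_i=K\sigma_e$, respectively. Moreover,
\begin{equation}\label{approx}
\|u^T(\x_i-\tilde\x_i)\|_2\le K\zeta|u|_\Sigma,\qquad\|e_i-\tilde e_i\|_2\le K\zeta\sigma_e.
\end{equation}
Let $\phi(t)=|t|\wedge1$. Note that $|u|_\Sigma\le|u|_1\le|u|_{\hat w}$.

\begin{lemma}\label{small}
There are $\mu,c_1>0$, depending only on $K$ and $\gamma$, with the following property. Put $R=c_1\sqrt{n/(\tau\log p)}$. With probability at least $1-3/p$, every $u$ with $|u|_\Sigma=1$ and $|u|_{\hat w}\le R$ satisfies $n^{-1}\sum_i\phi(u^T\x_i)\ge\mu$.
\end{lemma}

\begin{proof}
By the Paley--Zygmund inequality, $\P(|u^T\x_i|\ge1/2)\ge\{3/(4K^2)\}^{\gamma/(\gamma-2)}$ when $|u|_\Sigma=1$. So there is $\mu\in(0,1/6]$ with $\E\phi(u^T\x_i)\ge6\mu$ for all such $u$. We may assume $R\ge1$, since otherwise no $u$ qualifies.

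Let $k=\lceil8R^2/\mu^2\rceil$. Let $\mathcal N$ be the set of averages of $k$ vectors, each equal to $0$ or to $\pm2R{\bf 1}_j/l$ with $j,l\in[1,p]$. Then $|\mathcal N|\le(2p^2+1)^k$. Consider three events:

(E1) $\max_j\hat w_j\le p$;

(E2) $\max_j\sum_i|x_{ij}-\tilde x_{ij}|\le K$;

(E3) $\sum_i\{\phi(U^T\tilde\x_i)-\E\phi(U^T\tilde\x_i)\}\ge-n\mu$ for all $U\in\mathcal N$ with $|U|_\Sigma\le2$.

\noindent By Markov's inequality and (\ref{approx}), each of (E1) and (E2) fails with probability at most $1/p$. By Theorem \ref{thm1}, (E3) fails with probability at most $|\mathcal N|e^{-cn/\tau}$. Now $\log(p|\mathcal N|)\le CR^2\log p=Cc_1^2n/\tau$, where $c$ and $C$ do not depend on $c_1$. For small $c_1$, the last probability is thus at most $1/p$, and also $2RK/n\le\mu$.

Fix a sample in these three events, and fix an admissible $u$. Let $l_j=\lceil\hat w_j\rceil\le2\hat w_j$. Define an auxiliary random vector that equals $2R\,\mathrm{sign}(u_j){\bf 1}_j/l_j$ with probability $l_j|u_j|/(2R)$, and $0$ with the remaining probability. Its mean is $u$. The average $U\in\mathcal N$ of $k$ independent copies has $(U-u)^T(\Sigma+\hat\Sigma)(U-u)\le8R^2/k\le\mu^2$ in expectation. Fix a realization that satisfies this bound. Then $|U|_\Sigma\le2$ and $|U|_1\le2R$.

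Consider the quantities
\[
\frac1n\sum_i\phi(u^T\x_i),\quad\frac1n\sum_i\phi(U^T\x_i),\quad\frac1n\sum_i\phi(U^T\tilde\x_i),\quad\frac1n\sum_i\E\phi(U^T\tilde\x_i),\quad\E\phi(U^T\x_1),\quad\E\phi(u^T\x_1),
\]
where $u$ and $U$ are held fixed in the expectations. Each is at least the next one minus $\mu$. The five comparisons use the choice of $U$, (E2), (E3), (\ref{approx}), and the choice of $U$ again. The last quantity is at least $6\mu$, so the first is at least $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
On the event of Lemma \ref{small}, we claim that $u^T\hat\Sigma u\ge\mu^2(|u|_\Sigma^2-R^{-2}|u|_{\hat w}^2)$. If $|u|_{\hat w}\ge R|u|_\Sigma$, the right side is nonpositive. Otherwise, apply the lemma to $u/|u|_\Sigma$ and use Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5}]
Put $C_0=16K/\mu$, and let $H=C_0\sigma_e$ in both cases.

\emph{Step 1: the score.} Fix $j$. Let $Z_i=x_{ij}\psi(e_i)$ and $Z_{i,m}=x_{ij}^{(m)}\psi(e_i^{(m)})$. The function $\psi$ is $1$-Lipschitz and vanishes at $0$, so the Cauchy--Schwarz inequality gives $\|Z_i-Z_{i,m}\|_1\le2K\sigma_ea_m$. Also $\|Z_{i,m}\|_\nu\le C\sigma_e$ for some $\nu>2$. Here $\nu=\gamma$ in case (a), and $1/\nu=1/q+1/\gamma$ in case (b).

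Put $\tilde Z_i=Z_{i,m_0}$. For $m<m_0$, we have $\|\tilde Z_i-Z_{i,m}\|_1\le4K\sigma_ee^{-m/\tau}$. Interpolation between $\mathcal L^1$ and $\mathcal L^\nu$ yields
\[
d_m(\tilde Z_i)\le C\sigma_ee^{-\vartheta m/\tau},\qquad\vartheta=(\nu-2)/(2\nu-2).
\]
For $m\ge m_0$, the left side is zero. Since $\E Z_i=0$, we have $\sum_i|\E\tilde Z_i|\le2K\sigma_e$. By Markov's inequality, $\sum_i|Z_i-\tilde Z_i|\le2K\sigma_e$ with probability at least $1-p^{-2}$. Apply Corollary \ref{self} to $\tilde Z_i-\E\tilde Z_i$ with $t=2\log p$, and take a union bound over $j$. With probability at least $1-4/p$, for all $j$,
\begin{equation}\label{score}
\Big|\frac1n\sum_ix_{ij}\psi(e_i)\Big|\le C\sqrt{\frac{\tau\log p}n}\Big\{\sigma_e+\Big(\frac1n\sum_ix_{ij}^2\psi(e_i)^2\Big)^{1/2}\Big\}\le\frac{\lambda w_j}2.
\end{equation}
The last step uses Assumption \ref{a3} and the lower bound on $\lambda$.

\emph{Step 2: curvature.} We have
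\[
\#\{i:|e_i|>H/2\}\le\sum_i\phi(2\tilde e_i/H)+\frac2H\sum_i|e_i-\tilde e_i|.
\]
The first sum has mean at most $n\mu/8$. By Theorem \ref{thm1}, it exceeds its mean by $n\mu/4$ with probability at most $e^{-cn/\tau}\le1/p$. By (\ref{approx}), the last term exceeds $\mu/8$ with probability at most $p^{-2}$. So the count is at most $n\mu/2$ with probability at least $1-2/p$. We now work on this event, on (\ref{score}), and on the event of Lemma \ref{small}. Their intersection has probability at least $1-9/p$.

Define
\[
\mathcal B(h)=\frac1n\sum_i\{\Psi(e_i-\x_i^Th)-\Psi(e_i)+\psi(e_i)\x_i^Th\}.
\]
Every summand is nonnegative. It is at least $\{|\x_i^Th|\wedge(H/2)\}^2/2$ when $|e_i|\le H/2$. Suppose $0<r=|h|_\Sigma\le H/2$ and $|h|_{\hat w}\le Rr$. Then Jensen's inequality and Lemma \ref{small} give
\begin{equation}\label{curv}
\mathcal B(h)\ge\frac{r^2}2\Big\{\frac1n\sum_i1\{|e_i|\le H/2\}\,\phi(\x_i^Th/r)\Big\}^2\ge\frac{\mu^2r^2}8.
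\end{equation}

\emph{Step 3: conclusion.} Let $S=\{j:|\beta_j|>\lambda w_j/\kappa\}$, and let $h$ lie on the segment from $0$ to $\hat\beta-\beta$. By convexity, the objective in (\ref{est}) is no larger at $\beta+h$ than at $\beta$. By (\ref{score}), it follows that $\mathcal B(h)\le\lambda|h|_w/2+\lambda(|\beta|_w-|\beta+h|_w)$. Therefore
\begin{equation}\label{basic}
\mathcal B(h)+\frac\lambda2|h|_w\le2\lambda|h_S|_w+2\lambda|\beta_{S^c}|_w\le2\sqrt{D_\lambda}\,|h|_\Sigma+2D_\lambda.
\end{equation}
The last step uses the Cauchy--Schwarz inequality and $\kappa|h|_2^2\le|h|_\Sigma^2$.

Put $r_0=32\mu^{-2}\sqrt{D_\lambda}$. Note that $\lambda R\ge c_1\sigma_e$. For small $c$, the condition $D_\lambda\le c\sigma_e^2$ thus gives $r_0<H/2$ and $8\sqrt{D_\lambda}\le\lambda R$. Suppose $|\hat\beta-\beta|_\Sigma>r_0$, and choose $h$ on the segment with $r_0<r=|h|_\Sigma\le H/2$. The right side of (\ref{basic}) is then at most $4\sqrt{D_\lambda}\,r$. Hence $|h|_{\hat w}\le|h|_w\le Rr$, and (\ref{curv}) gives $\mu^2r^2/8\le4\sqrt{D_\lambda}\,r$. This means $r\le r_0$, a contradiction. So $|\hat\beta-\beta|_\Sigma\le r_0$. Using (\ref{basic}) at $h=\hat\beta-\beta$ gives the $\ell_1$ bound.
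\end{proof}

\subsection*{S5. Proof of Theorem \ref{thm6}}
Under $\P_J$, let the innovations $\varepsilon_i=(g_i,e_i,U_i,N_i)$ be i.i.d.\ with independent components. Here $g_i\sim N(0,I_p)$, $e_i\sim N(0,1)$, $U_i$ is uniform on $(0,1)$, and $N_i$ is uniform on $[1,p]\setminus\{J\}$. Put $T_i=N_k$, where $k$ maximizes $U_k$ over $i-3n<k\le i$. Obtain $\x_i$ from $g_i$ by replacing coordinate $T_i$ with $g_{iJ}$, and let $y_i=x_{iJ}+e_i$.

The matrix $\Sigma$ has unit diagonal. Its other entries are $1/(p-1)$ in row and column $J$, and zero elsewhere. So $\lambda_{\min}(\Sigma)=1-(p-1)^{-1/2}\ge1/2$. Given $T_i$, the variable $u^T\x_i$ is centered Gaussian with variance at most $2|u|_2^2\le4|u|_\Sigma^2$. Thus the design is subGaussian, and Assumption \ref{a1} holds.

We have $d_0(u^T\x_i)=|u|_\Sigma$, and $d_m(u^T\x_i)=0$ for $m\ge3n$. For $1\le m<3n$, approximation by $u^Tg_i$ gives
\[
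d_m(u^T\x_i)\le\|u_{T_i}(g_{iJ}-g_{iT_i})\|_2\le\sqrt{2/(p-1)}\,|u|_2\le a_{3n}|u|_\Sigma\le a_m|u|_\Sigma.
\]
Since $d_m(e_i)=0$ for $m\ge1$, this proves (\ref{dir}).

Let $\mathcal E$ be the event that the maximum of $U_k$ over $1-3n<k\le n$ is attained in $-2n<k\le1$. Its probability is $(2n+1)/(4n-1)\ge1/2$. Given $\mathcal E$, the indices $T_1,\ldots,T_n$ have a common value $T$. This value is uniform on $[1,p]\setminus\{J\}$ and independent of the $g_i$ and $e_i$.

Given $\mathcal E$ and $T$, columns $J$ and $T$ of the design coincide, and the law of the data depends only on the unordered pair $\{J,T\}$. Under this law, the probabilities of $|\tilde\beta-{\bf 1}_J|_2\ge1/\sqrt2$ and $|\tilde\beta-{\bf 1}_T|_2\ge1/\sqrt2$ add up to at least one. Averaging over ordered pairs $(J,T)$ gives $p^{-1}\sum_J\P_J(|\tilde\beta-\beta|_2\ge1/\sqrt2)\ge1/4$. \qed

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=1pt}
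\item Adamczak, R. (2008). A tail inequality for suprema of unbounded empirical processes with applications to Markov chains. \emph{Electron. J. Probab.} 13.
\item Banna, M., Merlev\`ede, F. and Youssef, P. (2016). Bernstein-type inequality for a class of dependent random matrices. \emph{Random Matrices Theory Appl.} 5.
\item Basu, S. and Michailidis, G. (2015). Regularized estimation in sparse high-dimensional time series models. \emph{Ann. Statist.} 43.
\item Belloni, A., Chen, D., Chernozhukov, V. and Hansen, C. (2012). Sparse models and methods for optimal instruments with an application to eminent domain. \emph{Econometrica} 80.
\item Brydges, D. and Spencer, T. (1985). Self-avoiding walk in 5 or more dimensions. \emph{Comm. Math. Phys.} 97.
\item Chazottes, J.-R., Gallo, S. and Takahashi, D. (2026). Finitary coding and Gaussian concentration for random fields. arXiv:2602.14618.
\item Dedecker, J. and Gou\"ezel, S. (2015). Subgaussian concentration inequalities for geometrically ergodic Markov chains. \emph{Electron. Commun. Probab.} 20.
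\item Doukhan, P. and Neumann, M. H. (2007). Probability and moment inequalities for sums of weakly dependent random variables, with applications. \emph{Stochastic Process. Appl.} 117.
\item Fan, J., Guo, Y. and Jiang, B. (2022). Adaptive Huber regression on Markov-dependent data. \emph{Stochastic Process. Appl.} 150.
\item Han, Y. and Tsay, R. S. (2020). High-dimensional linear regression for dependent data with applications to nowcasting. \emph{Statist. Sinica} 30. arXiv:1706.07899.
\item Han, Y., Tsay, R. S. and Wu, W. B. (2023). High dimensional generalized linear models for temporal dependent data. \emph{Bernoulli} 29.
\item Heinrich, L. (1982). A method for the derivation of limit theorems for sums of $m$-dependent random variables. \emph{Z. Wahrsch. Verw. Gebiete} 60.
\item Ibragimov, I. A. (1962). Some limit theorems for stationary processes. \emph{Theory Probab. Appl.} 7.
\item Jirak, M. (2026). Optimal Cram\'er-type moderate deviation principles, optimal transport and weak dependence. arXiv:2612.02925.
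\item Lecu\'e, G. and Mendelson, S. (2017). Sparse recovery under weak moment assumptions. \emph{J. Eur. Math. Soc.} 19.
\item Liu, L. and Zhang, D. (2025). A Bernstein-type inequality for high dimensional linear processes with applications to robust estimation of time series regressions. \emph{Statist. Sinica} 35.
\item Merlev\`ede, F., Peligrad, M. and Rio, E. (2009). Bernstein inequality and moderate deviations under strong mixing conditions. In \emph{High Dimensional Probability V}. IMS.
\item Merlev\`ede, F., Peligrad, M. and Rio, E. (2011). A Bernstein type inequality and moderate deviations for weakly dependent sequences. \emph{Probab. Theory Related Fields} 151.
\item Oliveira, R. I. (2016). The lower tail of random quadratic forms with applications to ordinary least squares. \emph{Probab. Theory Related Fields} 166. Extended version, with restricted eigenvalues: arXiv:1312.2903.
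\item Raskutti, G., Wainwright, M. J. and Yu, B. (2011). Minimax rates of estimation for high-dimensional linear regression over $\ell_q$-balls. \emph{IEEE Trans. Inform. Theory} 57.
\item Samson, P.-M. (2000). Concentration of measure inequalities for Markov chains and $\Phi$-mixing processes. \emph{Ann. Probab.} 28.
\item Saulis, L. and Statulevi\v{c}ius, V. A. (1991). \emph{Limit Theorems for Large Deviations}. Kluwer.
\item Sun, Q., Zhou, W.-X. and Fan, J. (2020). Adaptive Huber regression. \emph{J. Amer. Statist. Assoc.} 115.
\item Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12.
\item Wong, K. C., Li, Z. and Tewari, A. (2020). Lasso guarantees for $\beta$-mixing heavy-tailed time series. \emph{Ann. Statist.} 48.
\item Wu, W. B. (2005). Nonlinear system theory: another look at dependence. \emph{Proc. Natl. Acad. Sci. USA} 102.
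\item Wu, W. B. and Shao, X. (2004). Limit theorems for iterated random functions. \emph{J. Appl. Probab.} 41.
\item Wu, W. B. and Wu, Y. N. (2016). Performance bounds for parameter estimates of high-dimensional linear models with correlated errors. \emph{Electron. J. Stat.} 10.
\item Xu, H., Guerrier, S., Li, R. and Ke, Y. (2026). On tail-robust autocovariance matrix estimation for high-dimensional and potentially nonstationary time series. arXiv:2609.04418.
\item Zhang, D. (2021). Robust estimation of the mean and covariance matrix for high dimensional time series. \emph{Statist. Sinica} 31.
\end{list}
\end{document}
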